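# Hamiltonian wave packet dynamics of every order, with optimal error bounds for expectation values

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ohsawa proved that a Hamiltonian system for Gaussian wave packets approximates the expected position and momentum in the semiclassical Schrödinger equation with error $O(\varepsilon^{3/2})$. Burkhard, Dörich, Hochbruck and Lasser later obtained $O(\varepsilon^2)$ for variational Gaussians and smooth subquadratic potentials. For every $k\ge2$ we construct an explicit Hamiltonian system, whose unknowns are tensors of rank at most $k$, that approximates expectation values with error $O(\varepsilon^k)$. We prove that no autonomous dynamics on the same phase space achieves a larger exponent. The case $k=2$ is Ohsawa's system, for which we find the sharp rate at finite regularity and remove the bounded Hessian assumption.

## 1. Introduction

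Consider
$$i\varepsilon\partial_t\psi=\hat H\psi,\qquad \hat H=\tfrac12\hat p^2+V(x),\qquad \hat p=-i\varepsilon\nabla,\qquad x\in\mathbb R^d .$$
Write $U(t)=e^{-it\hat H/\varepsilon}$ and $\langle A\rangle_f=\langle f,Af\rangle$. The inner product is linear in its second argument.

### Previous results

Let $\psi(0)$ be a Gaussian with centre $(q,p)$ and width matrix $PQ^{-1}$, where $Q^TP=P^TQ$ and $Q^*P-P^*Q=2iI$. Ohsawa [9] studied the Hamiltonian system
$$\dot q=p,\qquad \dot p=-\partial_q\Big(V(q)+\frac\varepsilon4\operatorname{tr}\big(QQ^*D^2V(q)\big)\Big),\qquad \dot Q=P,\qquad \dot P=-D^2V(q)Q, \tag{1}$$
which goes back to [10, 11]. He proved that $(q,p)$ approximates $(\langle x\rangle_\psi,\langle\hat p\rangle_\psi)$ with error $O(\varepsilon^{3/2})$ if $V\in C^4$ is bounded below and has bounded Hessian.

The best later bound we know is due to Burkhard, Dörich, Hochbruck and Lasser [3, Theorem 3.10]; see also [8]. They proved an $O(\varepsilon^2)$ error for the Dirac–Frenkel variational Gaussian and smooth sublinear observables. They assume that $V$ is $C^\infty$ with all derivatives of order at least two bounded. They also allow magnetic and time-dependent fields, which we do not treat. For such $V$, an $O(\varepsilon^2)$ bound for (1) follows by comparing the two systems of ODEs, and we do not claim that case as new.

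High accuracy by itself is also known, through asymptotic expansions along classical trajectories [2, 4, 7] and through moment hierarchies [1, 13]. Simply discarding high moments requires keeping tensors of rank $2k-2$ to reach $O(\varepsilon^k)$. Non-Gaussian Hamiltonian wave packet models were explored numerically in [12], without error bounds.

### What is new

1. For each $k\ge 2$, an autonomous Hamiltonian system on a symplectic manifold of tensors of rank at most $k$ has observable error $O(\varepsilon^k)$ (Theorem 1). Adding one cubic tensor to the Gaussian parameters thus gives $O(\varepsilon^3)$. The accompanying bound for the wave function is only $O(\varepsilon^{(k-1)/2})$.
2. No autonomous dynamics on this manifold has a larger exponent (Theorem 4). In particular, no further correction of (1) can raise the exponent above $2$.
3. For (1) itself and $V\in C^{4,\alpha}_{\rm loc}$, $0<\alpha\le1$, the error is $O(\varepsilon^{(3+\alpha)/2})$, and this is sharp. The variational Gaussian has error $O(\varepsilon^2)$ already for $V\in C^4$. Neither result needs a bounded Hessian (Corollary 2 and Proposition 3).

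We use several existing ideas. Polynomial phases come from higher-order Gaussian beams [7]. Pulling back the Schrödinger action is the method of [5], and truncating the result in $\varepsilon$ follows [10, 11]. Orthogonality of the variational residual is used for observables in [3, 6]. The polynomial corrector in Section 5 is in the spirit of [4], and the splitting of the error into a linear and a quadratic term follows [9].

## 2. The systems and the results

Throughout, $V$ is real and satisfies
$$V\in C^1(\mathbb R^d),\qquad \inf V>-\infty,\qquad |\nabla V(x)|\le Ce^{C|x|^2}. \tag{V}$$
This follows from the hypotheses of [9]. It also admits all polynomials that are bounded below, and the Morse potential. Under (V), $\hat H$ is essentially self-adjoint on $C_c^\infty$.

An *observable* is the semiclassical Weyl quantization $A=\operatorname{Op}(a)$ of a real $a\in C^\infty(\mathbb R^{2d})$ whose derivatives of order at least two are bounded. Its expectation is understood as a quadratic form. Position, momentum, kinetic energy and angular momentum are observables.

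**Phase space.** Fix $k\ge2$. Let $\mathcal M_k$ consist of the triples $m=(q,p,c)$ with $z=(q,p)\in\mathbb R^{2d}$ and
$$c=c_2+\dots+c_k,\qquad c_2(\xi)=\tfrac12\xi^T\Gamma\xi,\qquad \Gamma=\Gamma^T,\quad \operatorname{Im}\Gamma>0,$$
where $c_j$ is a complex homogeneous polynomial of degree $j$. This is an open convex subset of a real vector space of dimension $2\binom{d+k}{k}-2$.

Put $\xi=x-q$, $N=2k+2$ and $e_N(w)=\sum_{n=0}^Nw^n/n!$. Define
$$g_m=\frac{(\det\operatorname{Im}\Gamma)^{1/4}}{(\pi\varepsilon)^{d/4}}\,e^{i(p\cdot\xi+c_2(\xi))/\varepsilon},\qquad 
u_m=\nu\, e_N\Big(\frac i\varepsilon(c-c_2)(\xi)\Big)\,g_m,$$
where $\nu>0$ makes $\|u_m\|=1$. Thus $u_m$ is a square integrable version of $e^{i(p\cdot\xi+c(\xi))/\varepsilon}$. If $c=c_2$, it is exactly the Gaussian $g_m$.

**Truncated averages.** The moment $\langle\xi^\alpha\rangle_{u_m}$ has an expansion in integer powers of $\varepsilon$ (see Section 3). Let $[\![\xi^\alpha]\!]$ be this expansion through order $\varepsilon^{k-1}$. It is the Laplace expansion for the weight $e^{-2\operatorname{Im}c/\varepsilon}$, computed by Wick's rule, and it vanishes for $|\alpha|>2k-2$. Set
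$$[\![F]\!]=\sum_{|\alpha|\le2k-2}\frac{\partial^\alpha F(0)}{\alpha!}[\![\xi^\alpha]\!].$$

**Equations of motion.** For a tangent vector $Y=(Y_q,Y_p,Y_c)$ at $m$, let
$$\Lambda(Y)(\xi)=Y_q\cdot\nabla c(\xi)-Y_p\cdot\xi-Y_c(\xi).$$
Define a one-form and two Hamiltonians by
$$\theta_k(Y)=p\cdot Y_q+[\![\operatorname{Re}\Lambda(Y)]\!],\qquad
H_k=\big[\!\big[\tfrac12|p+\nabla c(\xi)|^2+V(q+\xi)\big]\!\big],\qquad E=\langle\hat H\rangle_{u_m}.$$
For $\mathcal H=H_k$ or $\mathcal H=E$, we consider Hamilton's equations
$$d\theta_k(Y,\dot m)=d\mathcal H(Y)\qquad\text{for all }Y. \tag{2}$$
They are the Euler–Lagrange equations of $\theta_k(\dot m)-\mathcal H$, and their flow preserves $d\theta_k$ and $\mathcal H$. With $\mathcal H=H_k$ they involve only derivatives of $V$ at $q$.

Given a compact $K\subset\mathcal M_k$ and $T>0$, fix a closed ball containing the $2$-neighbourhood of all classical position trajectories issued from $K$ on $[0,T]$. If $V\in C^{2k}$, let $\omega$ be the modulus of continuity of $D^{2k}V$ on this ball.

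**Theorem 1.** *Assume (V) and one of the following:*

- *(a) $V\in C^{2k}$, $\mathcal H=H_k$, and $\mu=\varepsilon^{1/2}+\omega(\varepsilon^{1/2})$;*
- *(b) $V\in C^{k+2}$, $\mathcal H=E$, and $\mu=\varepsilon^{1/2}$.*

*There are a compact $K'\subset\mathcal M_k$ and $\varepsilon_0>0$ such that the following holds for $0<\varepsilon\le\varepsilon_0$. The form $d\theta_k$ is nondegenerate on $K'$. The solution of (2) with $m(0)\in K$ exists on $[0,T]$ and stays in $K'$. For every observable $A$,*
$$\big|\langle A\rangle_{U(t)u_{m(0)}}-\langle A\rangle_{u_{m(t)}}\big|\le C\,\varepsilon^{k-1/2}\mu, \tag{3}$$
*with $C$ independent of $\varepsilon$, $t\in[0,T]$ and $m(0)\in K$.*

*In particular, the error is $O(\varepsilon^k)$ in case (b), and in case (a) if $D^{2k}V$ is locally Lipschitz.*

Gaussian initial data are allowed for every $k$. Up to $O(\varepsilon^k)$, the predicted position and momentum are $q+[\![\xi]\!]$ and $p+[\![\operatorname{Re}\nabla c]\!]$.

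**Example ($k=3$, $d=1$).** Write $c=\frac12(\Gamma_1+i\Gamma_2)\xi^2+\frac13(\beta_1+i\beta_2)\xi^3$ and $M_j=[\![\xi^j]\!]$. Then $M_0=1$ and
$$M_2=\frac{\varepsilon}{2\Gamma_2}+\frac{5\beta_2^2\varepsilon^2}{4\Gamma_2^4},\qquad M_1=-\frac{\beta_2}{\Gamma_2}M_2,\qquad M_3=-\frac{5\beta_2\varepsilon^2}{4\Gamma_2^3},\qquad M_4=\frac{3\varepsilon^2}{4\Gamma_2^2}.$$
The third-order system has six real unknowns and is given by
$$\theta_3=(p+\Gamma_1M_1+\beta_1M_2)\,dq-M_1\,dp-\tfrac12M_2\,d\Gamma_1-\tfrac13M_3\,d\beta_1,$$
$$\begin{aligned}H_3={}&\tfrac12p^2+p(\Gamma_1M_1+\beta_1M_2)+\tfrac12(\Gamma_1^2+\Gamma_2^2)M_2+(\Gamma_1\beta_1+\Gamma_2\beta_2)M_3\\&+\tfrac12(\beta_1^2+\beta_2^2)M_4+\sum_{j=0}^4\frac{V^{(j)}(q)}{j!}M_j .\end{aligned}$$

**Corollary 2 (Gaussian dynamics).** *Let $V\in C^4$ satisfy (V). Let $(q,p,Q,P)$ solve (1), and let $\psi(0)$ be the corresponding normalized Gaussian. Put $\Sigma=\operatorname{Re}\binom QP\binom QP^{*}$. For every observable, uniformly on $[0,T]$,*
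$$\Big|\langle A\rangle_{\psi(t)}-a(z(t))-\frac\varepsilon4\operatorname{tr}\big(\Sigma(t)D^2a(z(t))\big)\Big|\le C\varepsilon^{3/2}\big(\varepsilon^{1/2}+\omega(\varepsilon^{1/2})\big).$$
*Hence the error in position and momentum is always $o(\varepsilon^{3/2})$, and it is $O(\varepsilon^{(3+\alpha)/2})$ if $V\in C^{4,\alpha}_{\rm loc}$ with $0<\alpha\le1$. For the variational Gaussian, the observable error is $O(\varepsilon^2)$ for every $V\in C^4$ satisfying (V).*

**Proposition 3 (sharpness).** *Let $d=1$, $k\ge2$ and $0<\alpha\le1$. There are a potential $V\in C^{2k,\alpha}_{\rm loc}$, bounded below and with bounded Hessian, a Gaussian initial state and $\gamma>0$ such that, in case (a),*
$$\langle x\rangle_{u_{m(t)}}-\langle x\rangle_{\psi(t)}=\big(\gamma(1-\cos t)+o(1)\big)\,\varepsilon^{k-1/2+\alpha/2}.$$

The last result applies to all models on $\mathcal M_k$, Hamiltonian or not.

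**Theorem 4 (optimality).** *Let $d=1$, $k\ge2$, $m_0=(0,1,\frac i2\xi^2)$ and $\psi(t)=U(t)u_{m_0}$. There are a trigonometric polynomial $V$ and $\tau>0$ such that, for every compact $K\subset\mathcal M_k$, every $\delta>0$ and all sufficiently small $\varepsilon$,*
$$\inf_{m\in K}\ \sup_{0\le s\le\tau}\big|\langle x\rangle_{U(s)u_m}-\langle x\rangle_{\psi(\tau+s)}\big|\ge\varepsilon^{k+\delta}. \tag{4}$$

*Consequently, let $\Phi^\varepsilon_t$ be any semiflows on $\mathcal M_k$ and $x^\varepsilon:\mathcal M_k\to\mathbb R$ any functions. If a compact set $K$ contains $m_0$ and all $\Phi^\varepsilon_\tau m_0$, then*
$$\sup_{m\in K,\ 0\le t\le2\tau}\big|x^\varepsilon(\Phi^\varepsilon_tm)-\langle x\rangle_{U(t)u_m}\big|$$
*is not $O(\varepsilon^{k+\delta})$ for any $\delta>0$.*

## 3. Preliminaries

In Sections 3–5 we assume the hypotheses of Theorem 1. In both cases $V\in C^{k+2}$. Adding a constant, we take $V\ge0$.

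Put $h=\varepsilon^{1/2}$ and $y=\xi/h$, so that $h\le\mu\le C$. Estimates hold for small $h$, uniformly for $m$ in a compact set. We drop the subscript from $u_m$ and $g_m$.

Let $\mathcal P_n$ be the space of complex polynomials of degree at most $n$, with a fixed coefficient norm $|\cdot|$. A family of polynomials is *bounded* if its degrees and coefficients are bounded. We write $O_*(\eta)$ for a function $\eta\,\pi(y)g$ with $\pi$ a bounded polynomial. The operators $\xi_j$ and $\hat p_j-p_j$ map $O_*(\eta)$ to $O_*(h\eta)$.

Since $(c-c_2)(hy)/\varepsilon$ is $h$ times a bounded polynomial, $u=g+O_*(h)$. Therefore, for each fixed $n$, the Gram matrix
$$\big(\langle y^\alpha u,y^\beta u\rangle\big)_{|\alpha|,|\beta|\le n}\ \text{ is bounded and uniformly positive definite.} \tag{5}$$

Write $\mathcal DY=i\varepsilon\,du(Y)$. Using $e_N'(w)=e_N(w)-w^N/N!$, direct differentiation gives
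$$\begin{aligned}
(\hat p-p)u&=(\nabla c)\,u+O_*(h^N),\\
\hat Hu&=\big(S-\tfrac{i\varepsilon}2\Delta c\big)u+O_*(h^N),\\
\mathcal DY&=\big(\sigma(Y)+\Lambda(Y)\big)u+O_*(h^N|Y|).
\end{aligned} \tag{6}$$
Here $\sigma(Y)=O(|Y|)$ is a scalar with real part $p\cdot Y_q$, and
$$S(\xi)=\tfrac12(p+\nabla c)\cdot(p+\nabla c)+V(q+\xi),$$
with the bilinear dot product.

Let $S_j$ be the homogeneous Taylor term of degree $j$ of $S$ at $0$, and put $R=S-\sum_{j\le k+1}S_j$. By Taylor's theorem and (V),
$$|R|+|\xi||\nabla R|\le C|\xi|^{k+2}e^{C|\xi|^2}.$$

### The energy norm

Set $\|f\|_{\mathcal E}=\|f\|+\|xf\|+\|\hat pf\|+\|V^{1/2}f\|$. For small $h$, the Gaussian absorbs the factor $e^{C|\xi|^2}=e^{Ch^2|y|^2}$. Hence, for bounded polynomials $\pi$,
$$\|O_*(\eta)\|_{\mathcal E}=O(\eta),\qquad \|\pi(y)Ru\|_{\mathcal E}=O(h^{k+2}). \tag{7}$$
Conservation of energy and the standard identity
$$xU(t)f=U(t)xf+\int_0^tU(t-s)\,\hat p\,U(s)f\,ds$$
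give, uniformly in $\varepsilon$,
$$\|U(t)f\|_{\mathcal E}\le C(1+|t|)\|f\|_{\mathcal E}. \tag{8}$$

### Observables

Let $a_{[n]}$ be the Taylor polynomial of $a$ at $z$ of degree $n\ge1$. Then
$$|\langle f,Af'\rangle|\le C\|f\|_{\mathcal E}\|f'\|_{\mathcal E},\qquad \big\|(A-\operatorname{Op}(a_{[n]}))\,O_*(1)\big\|=O(h^{n+1}). \tag{9}$$
To see this, write $a-a_{[n]}=\sum_{|\alpha|=n+1}(\zeta-z)^\alpha a_\alpha(\zeta)$, where all derivatives of the $a_\alpha$, including those of order zero, are bounded. Such symbols quantize to uniformly bounded operators by the Calderón–Vaillancourt theorem [14, Chapter 4]. With $\hat z=(x,\hat p)$, we have the exact identities
$$\operatorname{Op}\big((\zeta-z)_jb\big)=\operatorname{Op}(b)(\hat z-z)_j+\varepsilon\operatorname{Op}(b')=(\hat z-z)_j\operatorname{Op}(b)-\varepsilon\operatorname{Op}(b'),$$
where $b'$ is a constant multiple of a first derivative of $b$. Moving all factors to the right gives the second bound in (9). Taking $n=1$ and moving one factor to each side gives the first.

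### The limiting flow

The linear part of $\Lambda(Y)$ is $(\Gamma Y_q-Y_p)\cdot\xi$. Since $\operatorname{Im}\Gamma>0$, the map $(Y_q,Y_p)\mapsto\Gamma Y_q-Y_p$ is a real isomorphism onto $\mathbb C^d$. It follows that $\Lambda$ is a real isomorphism from $T_m\mathcal M_k$ onto the *complex* vector space $\{F\in\mathcal P_k:F(0)=0\}$. It does not depend on $\varepsilon$.

Define a $C^1$ vector field $X^0$ by $\Lambda(X^0)=S_1+\dots+S_k$. Its equations are
$$\dot q=p,\qquad\dot p=-\nabla V(q),\qquad \dot c_j=-\frac12\sum_{\substack{l+n=j+2\\ l,n\ge2}}\nabla c_l\cdot\nabla c_n-\frac1{j!}D^jV(q)\,\xi^j. \tag{10}$$

This flow is complete. The classical flow is complete because $V$ is bounded below. The Riccati equation $\dot\Gamma=-\Gamma^2-D^2V(q)$ has the global solution $PQ^{-1}$, with $\operatorname{Im}\Gamma=(QQ^*)^{-1}>0$, where $\dot Q=P$ and $\dot P=-D^2V(q)Q$ [4, 6]. For $j\ge3$, the equation for $c_j$ is inhomogeneous linear once the lower terms are known.

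We take $K'$ to be a compact neighbourhood, of radius at most $1$, of the trajectories of (10) issued from $K$ on $[0,T]$.

### The effect of truncation

Let $\theta(Y)=\langle u,\mathcal DY\rangle$. This one-form is real because $\|u\|=1$.

**Lemma 5.** *On $K'$, we have $d\theta-d\theta_k=O(h^{2k})$ and $dE-d\mathcal H=O(h^{2k-1}\mu)$.*

*Proof.* In the variable $y$, the moment $\langle\xi^\alpha\rangle_u$ is a ratio of Gaussian integrals of polynomials. It is smooth in $(m,h)$ near $h=0$. It is also even in $h$, because $hy$ and $c(hy)/h^2$ are invariant under $(y,h)\mapsto(-y,-h)$. Thus
$$\langle\xi^\alpha\rangle_u=[\![\xi^\alpha]\!]+O(h^{2k}), \tag{11}$$
and this may be differentiated in $m$. By (6),
$$\theta(Y)=p\cdot Y_q+\langle\operatorname{Re}\Lambda(Y)\rangle_u+O(h^N|Y|),\qquad \|\hat pu\|^2=\langle|p+\nabla c|^2\rangle_u+O(h^N).$$
These remainders are $h^N$ times smooth functions of $(m,h)$. This proves the first claim and handles the kinetic energy.

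The second claim is trivial in case (b). In case (a), it remains to compare $\langle V(q+\xi)\rangle_u$ with $[\![V(q+\xi)]\!]$. As a function of $\xi$, the density $|u|^2$ depends only on $c$. Its $c$-derivatives are bounded polynomials in $y$ times $|g|^2$. Expand $V$ through degree $2k-1$ and use (11). The $c$-derivatives of the difference are then $O(h^{2k})$.

The $q$-derivative of the difference is $\langle\nabla V(q+\xi)\rangle_u-[\![\nabla V(q+\xi)]\!]$. Expand $\nabla V$ through degree $2k-1$. By (11), the Taylor polynomial contributes $O(h^{2k})$. For $|\xi|\le1$, subadditivity of $\omega$ bounds the remainder by
$$C|\xi|^{2k-1}\omega(|\xi|)\le Ch^{2k-1}\omega(h)\,|y|^{2k-1}(1+|y|).$$
The region $|\xi|>1$ contributes an exponentially small term by (V). ∎

## 4. The Hamiltonian vector field and its residual

Call a bounded family of polynomials *nearly even* if its odd part is $O(\mu)$, and *nearly odd* if its even part is $O(\mu)$. Since $|g|^2$ is even in $y$ and $u=g+O_*(h)$,
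$$\langle\pi(y)u,\pi'(y)u\rangle=O(\mu)\quad\text{if one of }\pi,\pi'\text{ is nearly even and the other nearly odd.} \tag{12}$$

**Lemma 6.** *For small $h$, the form $d\theta_k$ is nondegenerate on $K'$. Let $X$ be the vector field defined by (2), and set*
$$\lambda=\theta(X)-E\in\mathbb R,\qquad r=\mathcal DX-\hat Hu-\lambda u .$$
*Then the following hold on $K'$.*

1. *$X=X^0+O(h)$, and the $(q,p)$-components of $X-X^0$ are $O(h^2)$.*
2. *For all $F\in\mathcal P_k$,*
$$|\langle F(\xi)u,r\rangle|\le Ch^{2k+1}\mu\,|F|. \tag{13}$$
3. *There is a bounded $\rho\in\mathcal P_{k+1}$, continuous in $m$ and nearly of the parity of $k+1$, such that*
$$r=h^{k+1}\rho(y)u-Ru+O_*(h^N). \tag{14}$$

*Proof.* **Nondegeneracy.** Let $\mathcal D^\perp Y$ be the component of $\mathcal DY$ orthogonal to $u$. Since $\theta$ is real,
$$d\theta(Y',Y)=2\operatorname{Re}\langle du(Y'),\mathcal DY\rangle=-\frac2\varepsilon\operatorname{Im}\langle\mathcal D^\perp Y',\mathcal D^\perp Y\rangle .$$
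By (5), (6) and the invertibility of $\Lambda$, we have $\|\mathcal D^\perp Y\|\ge C^{-1}h^k|Y|$.

Choose $Y'$ with $\Lambda(Y')=i\Lambda(Y)$. Then $|Y'|\le C|Y|$ and $\mathcal D^\perp Y'=i\mathcal D^\perp Y+O(h^N|Y|)$. Lemma 5 gives
$$d\theta_k(Y',Y)\ge\big(C^{-1}h^{2k-2}-Ch^{2k}\big)|Y|^2 .$$
So $d\theta_k$ is nondegenerate. The field $X$ is $C^1$ because $\mathcal H$ is $C^2$. We do not yet know that $X$ is bounded as $h\to0$, so we keep track of $|X|$.

**Approximate orthogonality.** We have $\langle u,r\rangle=0$ and $\|r\|\le C(1+|X|)$. Since $\operatorname{Re}\langle du(Y),u\rangle=0$,
$$-\frac2\varepsilon\operatorname{Im}\langle\mathcal DY,r\rangle=2\operatorname{Re}\langle du(Y),\mathcal DX-\hat Hu\rangle=d\theta(Y,X)-dE(Y).$$
By (2) and Lemma 5, the right side is $O\big(h^{2k-1}(\mu+h|X|)|Y|\big)$. Take $\Lambda(Y)=F-F(0)$, and then $\Lambda(Y)=i(F-F(0))$. Using (6), we obtain
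$$|\langle F(\xi)u,r\rangle|\le Ch^{2k+1}(\mu+h|X|)\,|F|,\qquad F\in\mathcal P_k. \tag{15}$$

**Size of $X$.** By (6) and the definition of $X^0$,
$$r=(f-S_{k+1}-R)u+O_*\big(h^N(1+|X|)\big),$$
where
$$f=\text{const}+\Lambda(X-X^0)+\tfrac{i\varepsilon}2\Delta c\in\mathcal P_k .$$
Define $\rho(y)=h^{-k-1}f(hy)-S_{k+1}(y)$. Apply (15) to $F=h^{-|\alpha|}\xi^\alpha$ and use (7). This gives
$$|\langle y^\alpha u,\rho(y)u\rangle|\le C(\mu+h|X|),\qquad|\alpha|\le k. \tag{16}$$
Since $S_{k+1}$ is bounded, (5) implies $|\rho|\le C(1+h|X|)$. The part of $f$ of degree $j$ is therefore $O\big(h^{k+1-j}(1+h|X|)\big)$.

Inverting $\Lambda$ gives $|X-X^0|\le Ch(1+h|X|)$. Hence $X$ and $\rho$ are bounded, and $X=X^0+O(h)$. The linear part of $\Lambda(X-X^0)$ is $O(h^k+h^2)=O(h^2)$. This proves assertion 1, as well as (13) and (14).

**Parity.** Let $\rho^\flat$ be the part of $\rho$ with the parity of $k$. It lies in $\mathcal P_k$. By (16),
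$$\|\rho^\flat g\|^2=\langle\rho^\flat g,\rho g\rangle=\langle\rho^\flat u,\rho u\rangle+O(h|\rho^\flat|)=O(\mu|\rho^\flat|).$$
Thus $\rho^\flat=O(\mu)$. ∎

By assertion 1 and Gronwall's inequality, solutions of (2) issued from $K$ stay in $K'$ on $[0,T]$. If $m^0$ solves (10) with the same initial value, then
$$m(t)=m^0(t)+O(h),\qquad z(t)=z^0(t)+O(h^2),\qquad \dot q-p=O(h^2). \tag{17}$$

## 5. Proof of Theorem 1

It remains to prove (3), whose right side is $Ch^{2k-1}\mu$.

Along the solution, multiply $u$, $g$ and $r$ by $\exp\big(\frac i\varepsilon\int_0^t\lambda\,ds\big)$, keeping the same names. With $\mathcal L=i\varepsilon\partial_t-\hat H$, we then have $\mathcal Lu=r$. The error $Z=U(t)u(0)-u(t)$ satisfies $\mathcal LZ=-r$ and $Z(0)=0$.

For a time-dependent polynomial $F(\xi)$, the product rule and (6) give
$$\mathcal L(Fu)=Fr+i\varepsilon\Big(\partial_tF+(p-\dot q+\nabla c)\cdot\nabla F-\frac{i\varepsilon}2\Delta F\Big)u+\varepsilon\nabla F\cdot O_*(h^N), \tag{18}$$
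where $\partial_t$ acts on the coefficients of $F$. By (V), polynomials times $g$ lie in the domain of $\hat H$ for small $\varepsilon$. This justifies the differentiations below.

### Step 1. The leading part of $Z$

Let $b_t\in\mathcal P_{k+1}$ solve
$$\partial_tb+\nabla c_2(y)\cdot\nabla b-\tfrac i2\Delta b=i\rho,\qquad b_0=0 .$$
This is a linear ODE on $\mathcal P_{k+1}$ with bounded coefficients, and its left side preserves parity. Hence $b$ is bounded and nearly of the parity of $k+1$.

Put $w=h^{k-1}b(y)u$. Apply (18) with $F(\xi)=h^{k-1}b(\xi/h)$. We have $h^{-1}(p-\dot q)=O(h)$, and $h^{-1}(\nabla c)(hy)-\nabla c_2(y)$ is $h$ times a bounded polynomial. Therefore
$$\mathcal Lw=h^{k-1}b\,r-h^{k+1}\rho u+O_*(h^{k+2}).$$
By (7), (14) and $2k\ge k+2$, it follows that $\|\mathcal L(u+w)\|_{\mathcal E}=O(h^{k+2})$. Duhamel's formula and (8) give
$$Z=w+e,\qquad\|e\|_{\mathcal E}=O(h^k). \tag{19}$$
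In particular, $\|Z\|=O(h^{k-1})$.

Now fix $t\in[0,T]$ and put $B=A-a(z(t))$. Both $u$ and $u+Z$ are normalized, so
$$\langle A\rangle_{u+Z}-\langle A\rangle_u=\langle Z,BZ\rangle+2\operatorname{Re}\langle Z,Bu\rangle . \tag{20}$$

### Step 2. The quadratic term

By (9) with $n=1$,
$$Bw=h^k\,\tilde b(y)u+O_{L^2}(h^{k+1}),\qquad \tilde b=(\partial_qa\cdot y)\,b+\partial_pa\cdot\big(b\,\nabla c_2-i\nabla b\big).$$
The map $b\mapsto\tilde b$ reverses parity. So (12) gives $\langle w,Bw\rangle=O(h^{2k-1}\mu)$. By (9) and (19), both $\langle e,Bw\rangle$ and $\langle e,Be\rangle$ are $O(h^{2k})$. Thus
$$\langle Z,BZ\rangle=O(h^{2k-1}\mu). \tag{21}$$

### Step 3. The linear term

Up to $O_*(h^N)$, the operators $\xi_j$ and $\hat p_j-p_j$ act on $F(\xi)u$, for bounded $F$, by
$$F\mapsto\xi_jF,\qquad F\mapsto F\,\partial_jc-i\varepsilon\,\partial_jF .$$
Both produce bounded polynomials with constant term $O(\varepsilon)$. Apply (9) with $n=k$, and discard monomials of degree above $k$ at a cost $O_*(h^{k+1})$. We obtain a bounded $F_t\in\mathcal P_k$ with
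$$Bu(t)=F_t(\xi)u(t)+O_{L^2}(h^{k+1}),\qquad F_t(0)=O(\varepsilon).$$
Consequently,
$$\langle Z(t),Bu(t)\rangle=\langle Z(t),F_tu(t)\rangle+O(h^{2k}). \tag{22}$$

Extend $F_t$ backwards to $s\in[0,t]$ by the linear ODE on $\mathcal P_k$
$$\partial_sF+\Pi_k\big[(p-\dot q+\nabla c)\cdot\nabla F\big]-\frac{i\varepsilon}2\Delta F=0,$$
where $\Pi_k$ discards monomials of degree above $k$. The solution $F_s$ is bounded. Since $\nabla c(0)=0$ and $p-\dot q=O(\varepsilon)$, its constant term remains $O(\varepsilon)$. Therefore
$$F_s(hy)=h\,\ell_s(y)+h^2\pi_s(y),$$
with $\ell_s$ a bounded linear form and $\pi_s$ a bounded polynomial.

By (18), $\mathcal L(Fu)=Fr+O_*(h^{k+3})$. Hence
$$i\varepsilon\frac d{ds}\langle Z,Fu\rangle=\langle Z,\mathcal L(Fu)\rangle-\langle\mathcal LZ,Fu\rangle=\langle Z,Fr\rangle+\langle r,Fu\rangle+O(h^{2k+2}).$$
By (13), $\langle r,Fu\rangle=O(h^{2k+1}\mu)$. By (7), (14) and (19),
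$$\langle Z,Fr\rangle=h^{2k+1}\langle bu,\ell\rho\,u\rangle+O(h^{2k+2}).$$
This is also $O(h^{2k+1}\mu)$ by (12), because $b$ and $\ell\rho$ are nearly of opposite parities.

Divide by $\varepsilon=h^2$ and integrate from $0$ to $t$, using $Z(0)=0$. We get $\langle Z(t),F_tu(t)\rangle=O(h^{2k-1}\mu)$. Together with (20)–(22), this proves (3). ∎

## 6. Gaussian dynamics and sharpness

**Proof of Corollary 2.** Let $k=2$, $\Gamma=\Gamma_1+i\Gamma_2$ and $G=\Gamma_2^{-1}$. Then $[\![\xi]\!]=0$ and $[\![\xi\xi^T]\!]=\frac\varepsilon2G$, so
$$\theta_2(\dot m)-H_2=p\cdot\dot q-\tfrac12|p|^2-V(q)-\frac\varepsilon4\operatorname{tr}\Big(G\big(\dot\Gamma_1+\Gamma_1^2+D^2V(q)\big)+G^{-1}\Big).$$
Varying $p$ and $q$ gives the first two equations of (1), with $G=QQ^*$. Varying $G$ and $\Gamma_1$ gives
$$\dot\Gamma_1=\Gamma_2^2-\Gamma_1^2-D^2V(q),\qquad\dot G=G\Gamma_1+\Gamma_1G .$$
Together these say $\dot\Gamma=-\Gamma^2-D^2V(q)$, which is the equation for $\Gamma=PQ^{-1}$ under (1). So Theorem 1(a) applies to (1).

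The Wigner function of $g_m$ is the Gaussian density with mean $z$ and covariance $\frac\varepsilon2\Sigma$. Taylor expansion of $a$ gives
$$\langle A\rangle_{g_m}=a(z)+\frac\varepsilon4\operatorname{tr}\big(\Sigma D^2a(z)\big)+O(\varepsilon^2),$$
which proves the stated bound.

Finally, $\theta_2=\theta$. Thus (2) with $\mathcal H=E$ is the variational Gaussian dynamics, and Theorem 1(b) gives the last assertion. ∎

**Proof of Proposition 3.** Let $\chi\in C_c^\infty(\mathbb R)$ be real and equal to $1$ near $0$. Take
$$V=\tfrac12x^2+W,\qquad W=\chi(x)\,x|x|^{2k-1+\alpha},\qquad m(0)=(0,0,\tfrac i2\xi^2).$$

The differential $dH_k(m(0))$ involves only derivatives of $V$ at $0$ of order at most $2k-1$. It is therefore the same as for $W=0$. In that case $g=g_{m(0)}$ is the ground state, so $dE(m(0))=0$, and Lemma 5 gives $dH_k(m(0))=O(\varepsilon^k)$. Being a polynomial of degree below $k$ in $\varepsilon$, it vanishes. Hence $m(t)\equiv m(0)$ and $\langle x\rangle_{u_{m(t)}}=0$.

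For the exact solution, Duhamel's formula gives
$$\|\psi(t)-e^{-it/2}g\|\le t\varepsilon^{-1}\|Wg\|=O(h^{2k-2+\alpha}).$$
The function $W'$ is bounded and equals $(2k+\alpha)|x|^{2k-1+\alpha}$ near $0$. In particular, $\|W'g\|=O(h^{2k-1+\alpha})$. Since $k\ge2$, it follows that
$$\langle W'\rangle_{\psi(t)}=\langle W'\rangle_g+O(h^{4k-4+2\alpha})=(\gamma+o(1))\,h^{2k-1+\alpha},$$
where $\gamma=(2k+\alpha)\pi^{-1/2}\int|y|^{2k-1+\alpha}e^{-y^2}dy>0$.

By Ehrenfest's equations, $\bar x=\langle x\rangle_\psi$ solves $\ddot{\bar x}+\bar x=-\langle W'\rangle_\psi$ with zero initial data. Solving this equation proves the claim. ∎

## 7. Proof of Theorem 4

We choose $V$ so that the future expected position determines the moments of a wave packet. We then show that no packet in $\mathcal M_k$ has the same first $k+1$ position cumulants as $\psi(\tau)$ up to $o(\varepsilon^k)$.

Let $W(x)=\sum_{l=1}^{k+1}\cos lx$ and $V=\kappa W$, with a small $\kappa>0$ fixed below.

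### Step 1. A phase term of degree $k+1$ appears

Let $m^0(t)$ solve (10) in $\mathcal M_{k+1}$, starting at $m_0$. It depends smoothly on $\kappa$. At $\kappa=0$,
$$q=t,\qquad p=1,\qquad \Gamma=\frac i{1+it},\qquad c_j=0\quad(j\ge3).$$
Write $c_{k+1}=\beta(t)\xi^{k+1}$. Linearizing (10) in $\kappa$ gives
$$\beta(\tau)=-\frac{\kappa}{(k+1)!}\int_0^\tau\Big(\frac{1+it}{1+i\tau}\Big)^{k+1}W^{(k+1)}(t)\,dt+O(\kappa^2).$$
Fix $0<\tau<\pi/(k+1)$ so small that the nonzero analytic function $W^{(k+1)}$ has no zero in $(0,\tau)$. The imaginary part of the integrand then has a fixed strict sign. Hence, for small $\kappa>0$,
$$\operatorname{Im}\beta(\tau)\ne0. \tag{23}$$

### Step 2. Time derivatives of the position span all jets

Define $A_0=x$ and $A_{n+1}=\frac i\varepsilon[\hat H,A_n]$. For $n\ge1$, $A_n$ is a polynomial in $\hat p$ and $\varepsilon$ with trigonometric polynomial coefficients. Its Weyl symbol, in variables $(x,\eta)$, is $a_n=L^nx+O(\varepsilon)$, where $L=\eta\partial_x-V'(x)\partial_\eta$. Moreover,
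$$L^{n+2}x=-\kappa\big(\eta^nW^{(n+1)}(x)+O(\kappa)\big).$$
Both remainder estimates hold locally with all derivatives.

We claim that the $2k$-jets at $(\tau,1)$ of the functions $\eta^nW^{(n+1)}(x)$, $n\ge0$, span all $2k$-jets. Every linear functional on these jets has the form
$$\sum_{j+j'\le2k}\lambda_{jj'}\,\partial_x^j(\eta\partial_\eta)^{j'}\Big|_{(\tau,1)}.$$
If it annihilates all these functions, then
$$\sum_{0<|l|\le k+1}e^{il\tau}(il)^{n+1}\sum_{j,j'}\lambda_{jj'}(il)^j\,n^{j'}=0\qquad\text{for all }n\ge0 .$$
The sequences $n\mapsto n^{j'}(il)^n$ are linearly independent. So for each $j'$, the polynomial $\sum_j\lambda_{jj'}v^j$ vanishes at the $2k+2$ points $v=il$. Its degree is at most $2k$, so it is zero. This proves the claim.

Choose a basis among these jets. By continuity, we can fix $\kappa>0$ satisfying (23) and a finite set $\mathcal N$ with the following property. For small $\varepsilon$, the $2k$-jets of $(a_n)_{n\in\mathcal N}$ at
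$$z_*=z^0(\tau)=(\tau,1)+O(\kappa)$$
form a basis, and the inverse of its matrix is bounded uniformly in $\varepsilon$.

### Step 3. Failure of (4) forces the moments to agree

We may assume $\delta<1$. Suppose (4) fails along a sequence $\varepsilon\to0$, with points $m=m^\varepsilon\in K$ witnessing the failure. Passing to a subsequence, assume $m\to m_\infty\in K$.

Let $\tilde m\in\mathcal M_{k+1}$ be the value at time $\tau$ of the solution of (2) at level $k+1$, with Hamiltonian $H_{k+1}$ and initial value $m_0$. By (17), $\tilde m\to m^0(\tau)$ and $\tilde z=z_*+O(\varepsilon)$. Apply Theorem 1 at level $k+1$, once from $m_0$ and once from $\tilde m$. This gives
$$\langle x\rangle_{\psi(\tau+s)}=\langle x\rangle_{U(s)u_{\tilde m}}+O(\varepsilon^{k+1}),\qquad 0\le s\le\tau.$$
Hence
$$G(s):=\langle x\rangle_{U(s)u_m}-\langle x\rangle_{U(s)u_{\tilde m}}=O(\varepsilon^{k+\delta}),\qquad 0\le s\le\tau .$$

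Each derivative $G^{(n)}(s)=\langle A_n\rangle_{U(s)u_m}-\langle A_n\rangle_{U(s)u_{\tilde m}}$ is bounded uniformly in $\varepsilon$. Indeed, $V$ and all its derivatives are bounded, so the norm $\|(1+\hat p^2)^jf\|$ is uniformly equivalent to the conserved norm $\|(C+\hat H)^jf\|$ for large $C$. These norms are bounded on $u_m$ and $u_{\tilde m}$, and they control $A_n$ for $n\ge1$.

The Landau–Kolmogorov inequality on $[0,\tau]$ states that, for $n<n'$,
$$\|G^{(n)}\|_\infty\le C\Big(\|G\|_\infty+\|G\|_\infty^{1-n/n'}\|G^{(n')}\|_\infty^{n/n'}\Big).$$
Taking $n'$ large and evaluating at $s=0$ gives
$$\langle A_n\rangle_{u_m}-\langle A_n\rangle_{u_{\tilde m}}=o(\varepsilon^k)\qquad\text{for every }n. \tag{24}$$

The cases $n=0,1$ show that $z=z_*+O(\varepsilon)$. So both packets have Wigner functions of the form $\varepsilon^{-1}\mathcal W((\zeta-z_*)/h)$, with $\mathcal W$ bounded in Schwartz space.

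For $j\le k+1$, Step 2 provides bounded coefficients $\lambda_n$ such that $x^j-\sum_{n\in\mathcal N}\lambda_na_n$ has zero $2k$-jet at $z_*$. This symbol and its derivatives are polynomially bounded, uniformly in $\varepsilon$. Its expectation in either packet is therefore $O(h^{2k+1})$. By (24),
$$\langle x^j\rangle_{u_m}-\langle x^j\rangle_{u_{\tilde m}}=o(\varepsilon^k),\qquad j\le k+1 .$$
Cumulants are polynomials in the moments. So the cumulants of $|u_m|^2$ and $|u_{\tilde m}|^2$ of order at most $k+1$ also agree up to $o(\varepsilon^k)$.

### Step 4. The cumulants determine the imaginary part of the phase

Consider a packet with parameters in a compact subset of $\mathcal M_k$ or $\mathcal M_{k+1}$. Put $I=2\operatorname{Im}c$, so that $I(0)=I'(0)=0$ and $I''(0)>0$. Let $I^*$ be its local Legendre transform at $0$. Choose a cutoff $\chi\ge0$, equal to $1$ near $0$ and supported in an interval on which $I''>0$.

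The moments of $\xi$ for $|u|^2$ and for the probability density proportional to $\chi e^{-I/\varepsilon}$ have the same Laplace expansions up to $O(h^{2k+2})=o(\varepsilon^k)$. For $\sigma$ near $0$, the smooth substitution $I(\xi)-\sigma\xi+I^*(\sigma)=v^2$ gives
$$\int\chi(\xi)\,e^{(\sigma\xi-I(\xi))/\varepsilon}\,d\xi=\sqrt\varepsilon\;e^{I^*(\sigma)/\varepsilon}J(\sigma,\varepsilon).$$
Here $J$ is bounded below by a positive constant, and $J$ and its $\sigma$-derivatives are bounded, uniformly in $\varepsilon$ and in the parameters.

Take logarithms and apply $(\varepsilon\partial_\sigma)^j$ at $\sigma=0$. For $2\le j\le k+1$, this shows that the $j$-th cumulant of $|u|^2$ is
$$\varepsilon^{j-1}\big((I^*)^{(j)}(0)+o(1)\big).$$

By Step 3, the functions $I^*$ belonging to $m_\infty$ and to $m^0(\tau)$ have the same $(k+1)$-jet at $0$. Since $(I^*)'$ is the inverse function of $I'$, the two functions $I$ also have the same $(k+1)$-jet. But the first has degree at most $k$, while the second has the coefficient $2\operatorname{Im}\beta(\tau)\neq0$ in degree $k+1$. This contradiction proves (4).

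For the last assertion of Theorem 4, suppose the stated supremum were $O(\varepsilon^{k+\delta})$, and put $m=\Phi_\tau^\varepsilon m_0\in K$. For $0\le s\le\tau$, both $\langle x\rangle_{U(s)u_m}$ and $\langle x\rangle_{\psi(\tau+s)}$ would lie within $O(\varepsilon^{k+\delta})$ of $x^\varepsilon(\Phi^\varepsilon_{\tau+s}m_0)$. This contradicts (4) with $\delta/2$ in place of $\delta$. ∎
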